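\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\bP{\mathbf P}
\newcommand\bE{\mathbf E}
\newcommand\cL{\mathcal L}
\newcommand\cX{\mathcal X}
\newcommand\cD{\mathcal D}
\newcommand\si{\sigma}

\begin{document}

\title[A short proof of the approximate Lifshitz law]{Zero temperature
stochastic 3D Ising model and paths on a cylinder: a short proof of the
approximate Lifshitz law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the zero temperature Glauber dynamics with ``$+$'' boundary
conditions, a three-dimensional cube of ``$-$'' spins of side $L$
disappears after a time which, with high probability, lies between
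$L^2/(c\log L)$ and $cL^2(\log L)^c$. This is a theorem of Caputo,
Martinelli, Simenhaus and Toninelli. We give a short and self-contained
proof, with exponent $3$ for the logarithm in the upper bound. That bound
is obtained by averaging the equation for the mean hitting time against
one explicit measure on non-intersecting paths. It requires no estimate on
height fluctuations or mixing times, no censoring and no iteration over
mesoscopic regions. The lower bound is a weighted $\ell^2$ estimate, which
also applies in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about the stochastic Ising model is how long a droplet of
one phase survives inside the other.

Fill a cube of side $L$ in $\ZZ^d$ with ``$-$'' spins, surround it with
``$+$'' spins, and run the Glauber dynamics below the critical
temperature. If the boundary of the droplet moves with a speed
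proportional to its curvature, the droplet lives for a time of order
$L^2$. This prediction is known as the Lifshitz law \cite{Li}. At positive
temperature it is open; for $d=2$ a polynomial bound was obtained only
recently \cite{GG}.

More is known at zero temperature, where the lifetime is the hitting time
$\tau_+$ of the all ``$+$'' configuration. Fontes, Schonmann and
Sidoravicius \cite{FSS} proved $\tau_+=O(L^d)$ for $d\ge2$, and for $d=2$
the scaling limit was found in \cite{LST}. For $d=3$, Caputo, Martinelli,
Simenhaus and Toninelli \cite{CMST} established the Lifshitz law up to
logarithmic factors. Lacoin \cite{La} used their estimates to extend the
upper bound to $d\ge4$.

The upper bound of \cite{CMST} is proved by shrinking a ball one layer at
a time, letting mesoscopic caps reach equilibrium. This takes a
fluctuation estimate for the dimer Gibbs measures of \cite{KOS}, a mixing
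estimate based on Wilson's method \cite{Wi} and on the censoring inequality
\cite{PW}, and separate arguments for caps near the coordinate planes. The
lower bound also goes through censoring and Wilson's method. Later work on
the dynamics of monotone surfaces \cite{CMT,LT,AT} treats harder boundary
conditions and keeps the mesoscopic scheme. We know of no other proof of
the theorem of \cite{CMST}.

Here we prove that theorem using only the monotonicity of the dynamics and
finite-dimensional linear algebra. The upper bound rests on a measure $w$
on monotone surfaces with two properties:
\begin{enumerate}[(i)]
\item adding a unit cube multiplies the weight of a surface by
$e^{-1/(2L+1)}$, so the unbiased Glauber dynamics pushes $w$ forward with
a current of order $1/L$ per flippable site;
\item $w$ is invariant under a growth process which has speed of order one
and adds stacks of cubes that are rarely longer than $O(\log L)$.
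\end{enumerate}
We test both properties on the function
$g(\si)=-\bE_\si\tau_+$, which is increasing and satisfies $\cL g\le1$.
By (i), the $w$-integral of the gradient of $g$ is $O(L^2)$. By (ii), this
integral bounds the oscillation of $g$, up to a factor $(\log L)^2$. The
oscillation of $g$ is the mean lifetime of the droplet.

Several ingredients are borrowed, although all are proved below. The
growth process is a version on the cylinder of the Borodin--Ferrari
dynamics \cite{BF}. Toninelli \cite{To} showed that this dynamics preserves
the translation invariant dimer measures, and related processes on the
circle appear in \cite{MOW}. Stack moves go back to \cite{LRS}, and
splitting them into single flips is the comparison method of \cite{DS,RT}.
Producing a volume weight from level-dependent fugacities is familiar from
\cite{OR}, and the transfer matrix is the classical free fermion one. The
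closest precedent for (i) is the work of Aggarwal and Toninelli \cite{AT},
who use volume-tilted limit shapes as barriers in a multiscale argument.
What is new here, as far as we know, is the use of the irreversible process
as a flow along which an increasing function is integrated. This replaces
the whole local analysis.

For the lower bound we apply Davies' exponential weight method \cite{Da},
in the spirit of the Carne--Varopoulos bound \cite{Ca,Va}. An additional
weight on the energy takes care of the irreversible flips.

\section{Model and preliminaries}\label{sec:model}

Let $\Lambda=\{-L,\dots,L\}^3$, let $N=2L+1$ be its side, and let
$\Omega=\{-1,+1\}^\Lambda$. All spins outside $\Lambda$ are frozen at
``$+$''. The energy $H(\si)$ is the number of edges of $\ZZ^3$ whose
endpoints carry different spins. In the zero temperature Glauber dynamics
the spin at $x\in\Lambda$ flips with rate $1$, $1/2$ or $0$ according to
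whether more than three, exactly three, or fewer than three of its
neighbors disagree with it. These flips respectively lower, preserve and
raise $H$. We write $\cL(\si,\si')$ for the rates and
\[
\cL g(\si)=\sum_{\si'\ne\si}\cL(\si,\si')\,[g(\si')-g(\si)]
\]
for the generator. The constant configurations are denoted by $+$ and $-$.
The state $+$ is absorbing, and $\tau_+$ is its hitting time.

\subsection{Monotonicity}
Order $\Omega$ coordinatewise. The dynamics can be built from rate one
Poisson clocks and fair coins: when its clock rings, a spin adopts the
majority sign of its neighbors, with the coin breaking ties. Copies driven
by the same clocks and coins stay ordered. Moreover $+$ is accessible from
every state, because a ``$-$'' site with maximal coordinate sum has at
least three ``$+$'' neighbors. Hence
\begin{equation}\label{eq:g}
g_*(\si):=-\bE_\si\tau_+\quad\text{is finite and increasing, and}\quad
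\cL g_*={\bf 1}_{\{\si\ne+\}}\le1 .
\end{equation}

\medskip
{\bf Notational conventions}
\begin{itemize}
\item $\bP_\si,\bE_\si$ refer to the dynamics started from $\si$. The index
is omitted when $\si=-$.
\item $x^{(1)},x^{(2)},x^{(3)}$ are the coordinates of $x\in\ZZ^3$, and
$e_1,e_2,e_3$ are the unit vectors.
\item $c,C$ are positive constants that do not depend on $L$.
\end{itemize}

\section{Results}\label{sec:results}

The statement to be proved is Theorem 1 of \cite{CMST}.

\begin{theo}\label{th:main}
There is a constant $c>0$ such that, for every $L\ge2$,
\begin{equation}\label{eq:main}
\bP\left[\frac{L^2}{c\log L}\le\tau_+\le cL^2(\log L)^c\right]\ge1-\frac cL .
\end{equation}
\end{theo}

We obtain it from the following more precise bounds.

\begin{theo}\label{th:precise}
For all $L$ large enough,
\begin{gather}
\bE\tau_+\le CN^2(\log N)^2,\label{eq:UB}\\
\bP\left(\tau_+\le\frac{N^2}{129\log N}\right)\le N^{-N^2}.\label{eq:LB}
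\end{gather}
\end{theo}

\begin{proof}[Proof of Theorem \ref{th:main} (assuming Theorem
\ref{th:precise})]
By \eqref{eq:g} and Markov's inequality,
$\bP_\si(\tau_+>e\,\bE\tau_+)\le1/e$ for every $\si$. The Markov property
then gives
\[
\bP\big(\tau_+>e\lceil\log L\rceil\,\bE\tau_+\big)\le1/L .
\]
Together with \eqref{eq:UB} and \eqref{eq:LB}, this proves \eqref{eq:main}
for $L$ larger than some $L_0\ge3$. Taking $c\ge L_0$ makes \eqref{eq:main}
trivial for the remaining values of $L$.
\end{proof}

\begin{rem}\
\begin{enumerate}
\item The upper bound just obtained is $CL^2(\log L)^3$. According to
\cite{La}, the argument of \cite{CMST} gives any exponent larger than
$19/2$ for the logarithm.
\item The proof of \eqref{eq:LB} gives $\tau_+\ge c_dL^2/\log L$ with high
probability in every dimension $d\ge3$, see Remark \ref{rem:d}. For $d\ge4$
the best lower bound recorded in \cite{La} is linear in $L$.
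\item Whether the logarithmic factors can be removed is not settled here.
\end{enumerate}
\end{rem}

Section \ref{sec:UB} reduces \eqref{eq:UB} to two propositions, which are
proved in Sections \ref{sec:transfer} and \ref{sec:flow}. Section
\ref{sec:LB}, which can be read independently, contains the proof of
\eqref{eq:LB}. From now on $L$ is large.

\section{The hitting time (upper bound)}\label{sec:UB}

\subsection{A basic tool: non-intersecting paths on a cylinder}
Set $M=3N$ and $n=2N$.

\begin{definition}\label{def:paths}
Let $\cX$ be the set of integer arrays $X=(X_j(s))$, with $j\in\ZZ$ and
$-n\le s\le n$, such that
\begin{equation}\label{eq:paths}
X_j(s)-X_j(s-1)\in\{0,1\},\qquad X_j(s)<X_{j+1}(s),\qquad
X_{j+N}(s)=X_j(s)+M .
\end{equation}
We call $X_j$ a \emph{path} and $s$ a \emph{level}. Any change made to
$X_j$ is also made to its periodic copies $X_{j+kN}$. We write
$X\nearrow Y$ if $X,Y\in\cX$ and $Y$ is obtained from $X$ by adding $1$ to
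a single value $X_j(s)$ with $|s|<n$.
\end{definition}

Reducing modulo $M$ and forgetting the labels turns $X$ into a family
$\bar X$ of $N$ non-intersecting particle trajectories on the circle
$\ZZ_M$. Let $\eta_s\subset\ZZ_M$ be the set of occupied sites at level
$s$. During \emph{step} $s$, from level $s-1$ to level $s$, each particle
either \emph{jumps} forward by one or \emph{rests}. Let $J_s$ be the number
of particles that jump, and $R_s\subset\ZZ_M$ the set of sites where a
particle rests. We give a jump at step $s$ the weight
\[
z_s=e^{2+s/N}\in[1,e^4].
\]
For $N$-element subsets of $\ZZ_M$, write $\eta\to\eta'$ if $\eta'$ results
from moving one particle of $\eta$ forward to an empty neighboring site.

\begin{prop}\label{prop:psi}
There are a strictly positive function $\psi$ on the $N$-element subsets of
$\ZZ_M$ and a number $\kappa\in[N/2,N]$ with the following properties.
\begin{enumerate}[(a)]
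\item For every $\eta$,
\begin{equation}\label{eq:eigen}
\sum_{\eta':\,\eta\to\eta'}\psi(\eta')=\sum_{\eta':\,\eta'\to\eta}\psi(\eta')
=\kappa\,\psi(\eta).
\end{equation}
\item Let $\mu$ be the probability measure on the families $\bar X$ given by
\begin{equation}\label{eq:mu}
\mu(\bar X)=\frac1Z\,\psi(\eta_{-n})\,\psi(\eta_n)\prod_{-n<s\le n}z_s^{J_s}.
\end{equation}
Then, for $y\in\ZZ_M$ and $-n\le a<a+K\le n$,
\begin{equation}\label{eq:rest}
\mu\big(y\in R_s\text{ for all }a<s\le a+K\big)\le(2/3)^K .
\end{equation}
\end{enumerate}
\end{prop}

The proof is in Section \ref{sec:transfer}. Define an infinite measure on
$\cX$ by $w(X)=\mu(\bar X)$. Given $j,s,y$, a family $\bar X$ with a
particle at $y$ modulo $M$ at level $s$ has exactly one lift $X$ with
$X_j(s)=y$. So, for every set $A$ of families,
\begin{equation}\label{eq:lift}
w\big(X_j(s)=y,\ \bar X\in A\big)=\mu\big(\{y\bmod M\in\eta_s\}\cap A\big)\le\mu(A).
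\end{equation}
Raising $X_j(s)$ moves a jump from step $s+1$ to step $s$. Therefore
\begin{equation}\label{eq:bias}
w(Y)=e^{-1/N}w(X)\qquad\text{if }X\nearrow Y .
\end{equation}

\begin{definition}\label{def:spin}
Identify $x\in\ZZ^3$ with the triple
\[
(j,s,y)=\big(x^{(2)},\ x^{(1)}-x^{(3)},\ x^{(2)}-x^{(3)}\big).
\]
For $X\in\cX$, define $\si^X\in\Omega$ by setting $\si^X_x=+$ if and only
if $X_j(s)\ge y$, for $x\in\Lambda$.
\end{definition}

This change of coordinates is a bijection of $\ZZ^3$, and it sends
$e_1,e_2,e_3$ to $(0,1,0)$, $(1,0,1)$, $(0,-1,-1)$. By \eqref{eq:paths} and
the boundary condition,
\begin{equation}\label{eq:upset}
x\in\Lambda,\ \si^X_x=+\quad\Longrightarrow\quad\si^X_{x+e_i}=+\quad(i=1,2,3).
\end{equation}
In $\Lambda$ one has $|j|\le L$ and $|s|,|y|<N$. These values of $j$ are
distinct modulo $N$, so a step $X\nearrow Y$ changes at most one spin, from
``$-$'' to ``$+$''. Also, for such $j$ and $s$,
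\begin{equation}\label{eq:range}
|X_j(s)-X_0(0)|<N+M=4N .
\end{equation}
It follows that $\si^X=\pm$ when $\pm X_0(0)\ge5N$. It also follows that a
step $X\nearrow Y$ can change a spin only if $|X_0(0)|<5N$ and
$|Y_0(0)|<5N$. Note that only finitely many $X\in\cX$ have a given value
of $X_0(0)$.

\subsection{Upper bound on the hitting time}
For an increasing function $g:\Omega\to\mathbb R$, set
\begin{equation}\label{eq:D}
\cD(g)=\sum_{X\nearrow Y}w(X)\,\big[g(\si^Y)-g(\si^X)\big].
\end{equation}
All terms are non-negative, and only finitely many are non-zero.

\begin{prop}\label{prop:drift}
If $g$ is increasing and $\cL g\le1$, then $\cD(g)\le40N^2$.
\end{prop}

\begin{prop}\label{prop:flow}
If $g$ is increasing, then $g(+)-g(-)\le C(\log N)^2\,\cD(g)$.
\end{prop}

\begin{proof}[Proof of \eqref{eq:UB} (assuming Propositions
\ref{prop:drift} and \ref{prop:flow})]
Apply both propositions to the function $g_*$ of \eqref{eq:g}, for which
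$g_*(+)-g_*(-)=\bE\tau_+$.
\end{proof}

Proposition \ref{prop:flow} is proved in Section \ref{sec:flow}.

\begin{proof}[Proof of Proposition \ref{prop:drift}]
For $X\in\cX$ let
\[
B(X)=\frac12\sum_{Y:\ X\nearrow Y\text{ or }Y\nearrow X}
\big[g(\si^Y)-g(\si^X)\big].
\]
We claim that $B(X)\le\cL g(\si^X)$. Since $g$ is increasing, it suffices
to check that every flip to ``$+$'' counted in $B(X)$ has Glauber rate at
least $1/2$, and that every possible Glauber flip to ``$-$'' has rate $1/2$
and is counted in $B(X)$.

Suppose that $X\nearrow Y$ flips the spin at $x$. By \eqref{eq:upset}
applied to $Y$, the three neighbors $x+e_i$ are ``$+$''. So this flip has
rate at least $1/2$.

Suppose next that the Glauber dynamics can flip a ``$+$'' spin of $\si^X$
at $x=(j,s,y)$. By \eqref{eq:upset} the three sites $x-e_i$ must all be
``$-$'', so they lie in $\Lambda$ and the rate is $1/2$. In terms of paths,
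\[
X_j(s)\ge y,\qquad X_j(s-1)<y,\qquad X_{j-1}(s)<y-1,\qquad X_j(s+1)<y+1 .
\]
Thus $X_j$ takes the values $y-1,y,y$ at levels $s-1,s,s+1$, and lowering
$X_j(s)$ by one gives an element of $\cX$. This proves the claim.

Hence $B\le1$ everywhere, while $B(X)=0$ unless $|X_0(0)|<5N$. Grouping the
two terms that come from each pair $X\nearrow Y$, and using \eqref{eq:bias}
and \eqref{eq:lift}, we get
\[
\frac{1-e^{-1/N}}2\,\cD(g)=\sum_Xw(X)B(X)\le w\big(|X_0(0)|<5N\big)\le10N .
\]
Finally, $1-e^{-1/N}\ge1/(2N)$.
\end{proof}

\section{Estimates on the path measure}\label{sec:transfer}

\begin{proof}[Proof of Proposition \ref{prop:psi}]
Let $(u_y)_{y\in\ZZ_M}$ be the standard basis of $\CC^M$, and let $S$ be
the shift $Su_y=u_{y+1}$. Identify the set
$\{y_1<\dots<y_N\}\subset\{0,\dots,M-1\}$ with
$u_{y_1}\wedge\dots\wedge u_{y_N}$. These vectors form an orthonormal basis
of $\bigwedge^N\CC^M$. For $z>0$ let $T_z=\bigwedge^N(I+zS)$, that is,
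\[
T_z(u_{y_1}\wedge\dots\wedge u_{y_N})
=(u_{y_1}+zu_{y_1+1})\wedge\dots\wedge(u_{y_N}+zu_{y_N+1}).
\]
In the expansion of this product each particle rests or jumps, and the
terms with a collision vanish. A jump from $M-1$ to $0$ permutes the
factors cyclically, which produces no sign because $N$ is odd. So $T_z$ is
the transfer matrix for one step, with weight $z$ per jump.

The shift has an orthonormal basis of eigenvectors, with eigenvalues
$\omega_k=e^{2\pi ik/M}$, $|k|<M/2$. Their wedge products form an
orthonormal basis that diagonalizes every $T_z$. Since $|1+z\omega_k|$ is
strictly decreasing in $|k|$, the eigenvalue of $T_z$ of largest modulus is
\[
\lambda_z=\prod_{|k|\le L}(1+z\omega_k)>0 .
\]
It is simple, and its unit eigenvector $\psi$ does not depend on $z$. The
matrix $T_z$ is non-negative, and it is irreducible because forward jumps
connect all configurations on the circle. By the Perron--Frobenius theorem
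we may take $\psi$ strictly positive. As $T_z$ is normal,
\begin{equation}\label{eq:Tpsi}
T_z\psi=T_z^*\psi=\lambda_z\psi .
\end{equation}
The coefficient of $z$ in \eqref{eq:Tpsi} is \eqref{eq:eigen}, with
$\kappa=\sum_{|k|\le L}\cos(2\pi k/M)$. Each cosine is at least $1/2$,
since $M=3N>6L$. This proves (a).

For (b), let $T_z^y$ be the part of $T_z$ in which a particle rests at $y$.
If $E:\bigwedge^{N-1}\CC^M\to\bigwedge^N\CC^M$ is the contraction
$\xi\mapsto u_y\wedge\xi$, the same expansion shows that
\[
T_z^y=E\,\Big({\textstyle\bigwedge^{N-1}}(I+zS)\Big)\,E^* .
\]
Indeed, $E^*$ removes the particle at $y$, and gives $0$ if there is none.
The middle factor moves the other particles, and $E$ puts the particle
back, giving $0$ in case of a collision. The norm of the middle factor is
the product of the $N-1$ largest numbers $|1+z\omega_k|$. Hence, for
$z\ge1$,
\[
\|T_z^y\|\le\frac{\lambda_z}{|1+z\omega_L|}\le\frac{\lambda_z}{1+z/2}
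\le\frac23\,\lambda_z .
\]
By \eqref{eq:Tpsi}, $Z=\prod_s\lambda_{z_s}$, and the probability in
\eqref{eq:rest} equals
\[
\frac{\langle\psi,\,T^y_{z_{a+K}}\cdots T^y_{z_{a+1}}\psi\rangle}
{\lambda_{z_{a+K}}\cdots\lambda_{z_{a+1}}}\le(2/3)^K .\qedhere
\]
\end{proof}

\section{On the flux of a growth process}\label{sec:flow}

In this section we prove Proposition \ref{prop:flow}. We first build a
divergence-free flow on $\cX$ and compute its flux. We then split its moves
into single flips.

\subsection{Stack moves}

\begin{definition}\label{def:move}
A \emph{move} is a pair $(X,X')$ of elements of $\cX$ such that, for some
$|j|\le L$ and $-n\le a\le b\le n$, the path $X_j$ is constant on $[a,b]$
and $X'$ is obtained by adding $1$ to it on $[a,b]$. With primes referring
to $X'$, set
\[
\alpha=\begin{cases}z_a&\text{if }a>-n,\\
\psi(\eta'_{-n})/\psi(\eta_{-n})&\text{if }a=-n,\end{cases}
\qquad
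\beta=\begin{cases}z_{b+1}&\text{if }b<n,\\
\psi(\eta_n)/\psi(\eta'_n)&\text{if }b=n.\end{cases}
\]
\end{definition}

A move creates a jump at step $a$ if $a>-n$, and it removes a jump at step
$b+1$ if $b<n$. By \eqref{eq:mu}, $w(X')/w(X)=\alpha/\beta$ in all cases.
So we can define the \emph{flow} along the move by
\begin{equation}\label{eq:F}
F(X,X')=\alpha\,w(X)=\beta\,w(X').
\end{equation}
One may think of $\alpha$ as the rate of the move in the growth process.

\begin{lemma}\label{lem:div}
At every $X\in\cX$, the total outgoing flow equals the total incoming flow.
\end{lemma}

\begin{proof}
A move out of $X$ is determined by $j$ and $a$, since $b$ must be the last
level with $X_j(b)=X_j(a)$. Because $X_{j+1}$ is non-decreasing, the move
exists if and only if the site $X_j(a)+1$ is empty at level $a$ and, when
$a>-n$, path $j$ rests at step $a$. If $y\in R_a$, a particle found at
$y+1$ at level $a$ cannot have come from $y$, so it has rested too. For
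given $a>-n$ the moves therefore correspond to the sites $y\in R_a$ with
$y+1\notin R_a$. For $a=-n$ they correspond to the sets $\eta'$ with
$\eta_{-n}\to\eta'$, and their factors $\alpha$ add up to $\kappa$ by
\eqref{eq:eigen}. The outgoing flow is thus
\[
w(X)\Big[\kappa+\sum_{-n<s\le n}z_s\,\#\{y\in R_s:\ y+1\notin R_s\}\Big].
\]

In the same way, a move into $X$ is determined by $j$ and $b$. It exists if
and only if the site $X_j(b)-1$ is empty at level $b$ and, when $b<n$, path
$j$ rests at step $b+1$. If $y\in R_{b+1}$, a particle found at $y-1$ at
level $b$ is forced to rest. For $b=n$ the factors $\beta$ add up to
$\kappa$. By the second expression in \eqref{eq:F}, the incoming flow is
\[
w(X)\Big[\kappa+\sum_{-n<s\le n}z_s\,\#\{y\in R_s:\ y-1\notin R_s\}\Big].
\]
The two sums agree, since both counts give the number of maximal arcs of
$R_s$.
\end{proof}

\begin{lemma}\label{lem:flux}
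Let $G:\cX\to\mathbb R$ be equal to a constant $G_\pm$ whenever
$\pm X_0(0)$ is large enough. Then
\begin{equation}\label{eq:flux}
\Phi(G):=\sum_{\text{\rm moves}}F(X,X')\,[G(X')-G(X)]
=\frac\kappa M\,(G_+-G_-).
\end{equation}
\end{lemma}

\begin{proof}
A move changes $X_0(0)$ by at most one, so the sum has finitely many
non-zero terms. The linear functional $\Phi$ vanishes on constants and, by
Lemma \ref{lem:div}, on finitely supported functions. Hence
$\Phi(G)=v\,(G_+-G_-)$ with $v$ independent of $G$.

To find $v$, take $G_y={\bf 1}_{\{X_0(-n)>y\}}$. It is changed exactly by
the moves with $j=0$, $a=-n$ and $X_0(-n)=y$. By \eqref{eq:lift},
$\Phi(G_y)$ is the $\mu$-average of the factor $\alpha$ for the forward
jump from $y$ in $\eta_{-n}$, counted as $0$ when that jump is impossible.
Summing over $y=1,\dots,M$ and using \eqref{eq:eigen} gives $Mv=\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flow}}
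Let $G(X)=g(\si^X)$ and $\Delta=g(+)-g(-)$. By \eqref{eq:range}, Lemma
\ref{lem:flux} applies and gives $\Phi(G)\ge\Delta/6$. A move contributes
to $\Phi(G)$ only if it changes a spin, that is, only if
\begin{equation}\label{eq:touch}
X_j(s)=y-1\quad\text{for some }(j,s,y)\in\Lambda\text{ with }a\le s\le b .
\end{equation}
Set $K=\lceil11\log N\rceil\le N$. We split the moves satisfying
\eqref{eq:touch} into two classes.

\medskip
{\bf Short moves: $b-a<K$.} Since $|s|<N$ in \eqref{eq:touch}, we have
$-n<a\le b<n$. For $a\le r\le b+1$, let $X^r\in\cX$ be obtained from $X$ by
raising path $j$ on $[r,b]$. Then
\[
X=X^{b+1}\nearrow X^b\nearrow\dots\nearrow X^a=X',\qquad
w(X^r)=\frac{z_r}{z_{b+1}}\,w(X).
\]
As $z_a\le z_r$ and $z_{b+1}\le e^4$, we have
$F(X,X')=z_aw(X)\le e^4w(X^r)$ for each such $r$. Therefore
\[
F(X,X')\,[G(X')-G(X)]\le e^4\sum_{r=a}^bw(X^{r+1})\,[G(X^r)-G(X^{r+1})].
\]
The pair $X^{r+1}\nearrow X^r$ determines $j$ and $r$, and together with
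$a$ and $b$ it determines the move. So each term of \eqref{eq:D} is used by
at most $K^2$ short moves. Their total contribution to $\Phi(G)$ is at most
$e^4K^2\,\cD(g)$.

\medskip
{\bf Long moves: $b-a\ge K$.} By \eqref{eq:eigen},
$\alpha\le\max(e^4,\kappa)\le N$. The move is determined by $X$, $j$ and
$a$, and by \eqref{eq:touch} the path $X_j$ equals $y-1$ on $[a,a+K]$ for
some $|y|<N$. There are at most $N\cdot2N\cdot4N$ choices of $(j,y,a)$. For
each of them, the set of such $X$ has $w$-measure at most $(2/3)^K$, by
\eqref{eq:lift} and \eqref{eq:rest}. Since $11\log(3/2)>4$, for $L$ large
the long moves contribute at most
\[
8N^4(2/3)^K\,\Delta\le\Delta/12 .
\]

Altogether $\Delta/6\le e^4K^2\,\cD(g)+\Delta/12$, that is,
$\Delta\le12e^4K^2\,\cD(g)$. \qed

\section{The hitting time (lower bound)}\label{sec:LB}

\begin{proof}[Proof of \eqref{eq:LB}]
Let $p_t$ be the law at time $t$ of the dynamics started from $-$, and let
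$V(\si)$ be the number of ``$+$'' spins in $\Lambda$. Set
\[
\theta=\frac{8\log N}N\le1,\qquad
\phi(\si)=e^{\theta V(\si)}N^{H(\si)},\qquad f_t=\phi\,p_t .
\]
The energy never increases, so $f_t$ is supported on
$\{H\le H(-)=6N^2\}$. Write $f=f_t$ and $\|f\|^2=\sum_\si f(\si)^2$. The
forward equation gives
\begin{equation}\label{eq:davies}
\frac12\frac d{dt}\|f\|^2=\sum_{\si\ne\si'}\cL(\si,\si')
\left[\frac{\phi(\si')}{\phi(\si)}f(\si)f(\si')-f(\si)^2\right].
\end{equation}

A flip that preserves the energy has rate $1/2$ in both directions. Its two
terms in \eqref{eq:davies} add up to
\[
f(\si)f(\si')\cosh\theta-\frac{f(\si)^2+f(\si')^2}2
\le\frac{\theta^2}2\big[f(\si)^2+f(\si')^2\big],
\]
because $\cosh\theta\le1+\theta^2$. A site where such a flip is possible
belongs to three edges counted by $H$. So a configuration in the support of
$f$ has at most $2H/3\le4N^2$ such sites, and these flips contribute at
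most $2\theta^2N^2\|f\|^2$ in total.

A flip $\si\to\si'$ that lowers the energy lowers it by at least $2$. Thus
$\rho:=\phi(\si')/\phi(\si)\le eN^{-2}$, and its term in \eqref{eq:davies}
is
\[
\rho f(\si)f(\si')-f(\si)^2\le\frac{\rho^2}4f(\si')^2\le\frac2{N^4}f(\si')^2 .
\]
At most $N^3$ flips lead to a given $\si'$, so these flips contribute at
most $\|f\|^2$.

Since $2\theta^2N^2+1\le129(\log N)^2$, we conclude that
$\|f_t\|\le\|f_0\|\,e^{129t(\log N)^2}$. Now $\|f_0\|=\phi(-)=N^{6N^2}$ and
$\phi(+)=e^{\theta N^3}=N^{8N^2}$. As $+$ is absorbing,
\[
\bP(\tau_+\le t)=p_t(+)\le\frac{\|f_t\|}{\phi(+)}
\le N^{-2N^2}e^{129t(\log N)^2}.
\]
Taking $t=N^2/(129\log N)$ gives \eqref{eq:LB}.
\end{proof}

\begin{rem}\label{rem:d}
In dimension $d\ge3$ one has $H(-)=2dN^{d-1}$, and at most $4N^{d-1}$ flips
preserve the energy. With $\theta=d^2(\log N)/N$ and
$\phi=e^{\theta V}N^{dH/4}$, the same computation gives, for $L$ large,
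\[
\bP(\tau_+\le t)\le\exp\Big(-\tfrac12d^2N^{d-1}\log N
+t\,\big(2d^4N^{d-3}(\log N)^2+2\big)\Big).
\]
The right-hand side tends to zero for $t=N^2/(8d^2\log N)$.
\end{rem}

\end{document}
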